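**Hodge theory for polymatroids over the integers and in positive characteristic**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the integral Leray model of a polymatroid is independent of the building set up to quasi-isomorphism, and we compute its cohomology ring. This answers a question of Pagaria and Pezzoli. We then prove that the Chow ring of a polymatroid of rank $r$ satisfies Hard Lefschetz over every infinite field of characteristic $p\ge r-2$. This bound is sharp for every loopless matroid of rank at least $8$.

## 1. Introduction

The Chow ring of a matroid behaves like the cohomology of a smooth projective variety, even when the matroid is not realizable [AHK]. Pagaria and Pezzoli [PP] extended this fact to a polymatroid $P=(E,\operatorname{cd})$ with a building set $\mathcal G$; see [CHLSW] for a second proof. Their Chow ring $\operatorname{DP}(P,\mathcal G)$ sits inside a differential algebra $B(P,\mathcal G)$, the *Leray model*. For subspace arrangements this algebra goes back to De Concini and Procesi [DCP], and for matroids it was studied in [BDF].

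Both algebras are defined over $\mathbb Z$, but the theorems of [PP] have rational coefficients. We study what happens at the primes.

The cohomology of the Leray model can have torsion, and [PP, end of §3] asks whether the generalized Goresky–MacPherson formula holds over $\mathbb Z$. Let $L$ be the lattice of flats and $\mathcal G_{\max}=L\setminus\{\hat0\}$. Our answer is Theorem 3.4.

**Theorem.** *The natural map $B(P,\mathcal G)\to B(P,\mathcal G_{\max})$ is a quasi-isomorphism of differential rings, and for $q>0$*
$$H^q(B(P,\mathcal G))\cong\bigoplus_{f>\hat0}\tilde H_{2\operatorname{cd}(f)-2-q}\big((\hat0,f);\mathbb Z\big).$$
*The product is given by shuffles.*

The formula of [PP] involves tensor products of homology groups of nested set complexes. It remains true over $\mathbb Z$ if one tensors the chain complexes instead. Read literally, it is false (Example 5.1).

Over a field of characteristic $p$ there are no Hodge–Riemann relations, so the usual proof of Hard Lefschetz is not available. Positive characteristic has been studied for flag varieties [Pa] and for the intersection cohomology of matroids [BHMPW]. For Chow rings we obtain the following (Theorems 4.2 and 4.4).

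**Theorem.** *Let $\Bbbk$ be an infinite field of characteristic $p>0$, let $r=\operatorname{cd}(E)$, and assume $\hat1\in\mathcal G$.*

1. *If $p\ge r-2$, a generic element of $\operatorname{DP}^1(P,\mathcal G)\otimes\Bbbk$ satisfies Hard Lefschetz.*
2. *If $P$ is a loopless matroid, $\mathcal G=\mathcal G_{\max}$, $r\ge8$ and $p<r-2$, then no element does.*

So for matroids of rank at least $8$, the bad primes depend only on the rank.

These results fall short of the larger goals of the subject. They do not give a singular Hodge theory for polymatroids, nor new log-concavity inequalities. The first theorem is close in method to [PP].

### Techniques

Section 2 replaces the Morse matching of [PP] with a weight filtration. Section 3 compares building sets by a subdivision map, which is a multiplicative form of the homotopy equivalence of Feichtner and Müller [FM]. Critical monomials and their shuffle product are due to Yuzvinsky [Yu] and to [PP]. Section 4 uses the blow-up perturbation of [AHK, §8] and [PP, §4], applied to determinants instead of signatures. The obstruction for small primes comes from the Frobenius map. Section 5 contains examples.

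## 2. The integral Leray model

A *building set* is a subset $\mathcal G\subseteq L\setminus\{\hat0\}$ with the following property. For each flat $f$, call the maximal elements $g_1,\dots,g_k$ of $\mathcal G_{\le f}$ the *factors* of $f$. Then the join map $\prod_i[\hat0,g_i]\to[\hat0,f]$ is an isomorphism, and $\operatorname{cd}(f)=\sum_i\operatorname{cd}(g_i)$.

A set $N\subseteq\mathcal G$ is *nested* if no antichain of $N$ with at least two elements has its join in $\mathcal G$. The maximal elements of a nested set $N$ are the factors of $\bigvee N$, and every other element is covered in $N$ by a unique parent [PP, §2]. The *gap* of $g\in N$ is
$$\delta_N(g)=\operatorname{cd}(g)-\operatorname{cd}\big(\textstyle\bigvee N_{<g}\big)>0 .$$
Additivity over factors gives
$$\sum_{g\in N}\delta_N(g)=\operatorname{cd}\big(\textstyle\bigvee N\big).\tag{1}$$

**Definition 2.1.** The *integral Leray model* $B=B(P,\mathcal G)$ is the quotient of $\Lambda_{\mathbb Z}[e_g\mid g\in\mathcal G]\otimes\mathbb Z[x_g\mid g\in\mathcal G]$ by the following elements:

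- $e_Tx_S$, whenever $S\cup T$ is not nested;
- $e_Tx_S\big(\sum_{h\ge g}x_h\big)^b$, whenever $b\ge\operatorname{cd}(g)-\operatorname{cd}\big(\bigvee(S\cup T)_{<g}\big)$.

Here $e_g$ has degree $1$, $x_g$ has degree $2$, and $de_g=x_g$.

The elements $\tau_g=\sum_{h\ge g}e_h$ and $\sigma_g=\sum_{h\ge g}x_h$ also generate $B$. A monomial in $e,x$, or in $\tau,\sigma$, is *standard* if its support $N\subseteq\mathcal G$ is nested and the even variable indexed by each $g\in N$ has exponent less than $\delta_N(g)$.

We use two results of [PP, §2]. First, either family of standard monomials is a basis of $B\otimes\mathbb Q$. Second, the relations among the $\tau_g,\sigma_g$ in $B\otimes\mathbb Q$ are generated by
$$\sigma_g^{\,b}\prod_{s\in S}z_s=0,\qquad S\subseteq\mathcal G_{<g},\quad b=\operatorname{cd}(g)-\operatorname{cd}\big(\textstyle\bigvee S\big),\tag{2}$$
where each $z_s$ is $\tau_s-\tau_g$ or $\sigma_s-\sigma_g$.

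Give each variable indexed by $g$ the *weight* $\operatorname{cd}(g)$.

**Lemma 2.2.** *Either family of standard monomials is a $\mathbb Z$-basis of $B$, and (2) holds in $B$. A non-standard monomial is an integer combination of standard monomials of strictly larger weight.*

*Proof.* Each defining relation has a unique monomial of least weight, and its coefficient is $1$. Every non-standard monomial in $e,x$ is divisible by one of these. It can therefore be rewritten using monomials of the same degree and larger weight. The process terminates, so the standard monomials span $B$. They are independent over $\mathbb Q$, hence they form a basis and $B\subseteq B\otimes\mathbb Q$.

It follows that (2) holds in $B$, and the same argument applies to $\tau,\sigma$. A monomial with non-nested support is rewritten by (2) with $b=0$. ∎

Write $\omega_g^{m}=\tau_g\sigma_g^{m-1}$ for $m\ge1$, so that $d\omega_g^m=\sigma_g^m$. The difference $\omega_s^m-\omega_g^m$ lies in the ideal $(\tau_s-\tau_g,\sigma_s-\sigma_g)$. For $S=\{s_1,\dots,s_k\}$ and $b$ as in (2), we get $\sigma_g^b\prod_i(\omega_{s_i}^{m_i}-\omega_g^{m_i})=0$. Since $\tau_g^2=0$, this reads
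$$\sigma_g^{\,b}\,\omega_{s_1}^{m_1}\cdots\omega_{s_k}^{m_k}=\sigma_g^{\,b}\sum_{i=1}^k\omega_{s_1}^{m_1}\cdots\omega_{s_{i-1}}^{m_{i-1}}\,\omega_g^{m_i}\,\omega_{s_{i+1}}^{m_{i+1}}\cdots\omega_{s_k}^{m_k}.\tag{3}$$

## 3. The integral Goresky–MacPherson formula

### 3.1. Critical monomials

The *critical monomial* of an ordered nested set $N=(g_1,\dots,g_k)$ is
$$\mu(N)=\omega_{g_1}^{\delta_N(g_1)}\cdots\omega_{g_k}^{\delta_N(g_k)}.$$
It is standard, and it is alternating in the order of $N$. Let $\operatorname{CM}(\mathcal G)\subseteq B$ be the span of the critical monomials.

**Proposition 3.1.** *We have*
$$d\mu(N)=\sum_{g_i\notin\max N}(-1)^i\mu(N\setminus g_i),\tag{4}$$
*and the inclusion $\operatorname{CM}(\mathcal G)\hookrightarrow B$ is a quasi-isomorphism.*

Up to a global sign, (4) is the formula of [PP, §3].

*Proof.* Order $N$ by a linear extension. Differentiating the $j$-th factor gives the sign $(-1)^{j-1}$ and the power $\sigma_{g_j}^{\delta_N(g_j)}$. Apply (3) with $S$ the set of children of $g_j$. This gives one term for each child $g_i$, with $\omega_{g_j}^{\delta_N(g_i)+\delta_N(g_j)}$ in position $i$.

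By (1), deleting $g_i$ adds its gap to the gap of $g_j$ and leaves the other gaps unchanged. Moving the new factor to position $j-1$ costs $(-1)^{j-1-i}$. This proves (4).

Filter the complex $B/\operatorname{CM}(\mathcal G)$ by weight. By Lemma 2.2, the graded differential applies the Leibniz rule and discards non-standard monomials. It therefore preserves the vector $(a_g)$, where $a_g$ is the total exponent of $\tau_g$ and $\sigma_g$.

Fix such a vector. Its support $N$ is nested, and $1\le a_g\le\delta_N(g)$ for $g\in N$. The standard monomials with this vector span the complex $\bigotimes_{g\in N}K_g$, where
$$K_g=\begin{cases}\big(\mathbb Z\,\omega_g^{a_g}\xrightarrow{\ \sim\ }\mathbb Z\,\sigma_g^{a_g}\big)&\text{if }a_g<\delta_N(g),\\[2pt] \mathbb Z\,\omega_g^{a_g}&\text{if }a_g=\delta_N(g).\end{cases}$$
This complex is acyclic unless $a_g=\delta_N(g)$ for all $g$. In that case it is spanned by $\mu(N)$, which vanishes in the quotient. Hence the quotient is acyclic. ∎

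### 3.2. Change of building set

The nested sets of $\mathcal G_{\max}$ are the chains. For a list of flats, put
$$\lambda(g_1,\dots,g_k)=(g_1,\ g_1\vee g_2,\ \dots,\ g_1\vee\dots\vee g_k).$$

**Lemma 3.2.** *Let $F,F'$ be increasing chains with joins $f,f'$, and let $h=f\vee f'$. If $\operatorname{cd}(h)<\operatorname{cd}(f)+\operatorname{cd}(f')$, then $\mu(F)\mu(F')=0$ in $B(P,\mathcal G_{\max})$. Otherwise*
$$\mu(F)\mu(F')=\sum_\pi\operatorname{sgn}(\pi)\,\mu\big(\lambda\pi(F,F')\big),$$
*where $\pi$ runs over the shuffles of $F$ and $F'$.*

*Proof.* By (1), the product is a monomial in $\operatorname{cd}(f)+\operatorname{cd}(f')$ variables, counted with multiplicity. Rewriting it as in Lemma 2.2 preserves this number and only introduces variables indexed by flats $\le h$. A standard monomial in those variables has at most $\operatorname{cd}(h)$ of them. This proves the first claim.

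For the second claim we use induction, and we may assume that both chains are non-empty. Let $F_-,F'_-$ be obtained by deleting the top elements, whose gaps we call $a,a'$. Equation (3) with $S=\{f,f'\}$, $g=h$ and $b=0$ gives
$$\mu(F)\mu(F')=\mu(F)\mu(F'_-)\,\omega_h^{a'}+(-1)^{|F'|}\mu(F_-)\mu(F')\,\omega_h^{a}.$$
By submodularity, codimension is also additive for the pairs $(F,F'_-)$ and $(F_-,F')$. So the inductive hypothesis applies to them, and $a'$ and $a$ are the gaps of $h$ over their respective joins. The two terms account for the shuffles ending in $f'$ and in $f$. ∎

The relations (2) for $\mathcal G$ are among those for $\mathcal G_{\max}$. By Lemma 2.2, the assignments $\tau_g\mapsto\tau_g$ and $\sigma_g\mapsto\sigma_g$ define a morphism of differential rings
$$\iota\colon B(P,\mathcal G)\to B(P,\mathcal G_{\max}).$$

**Lemma 3.3.** *We have $\iota\mu(N)=\sum_\pi\operatorname{sgn}(\pi)\,\mu(\lambda\pi N)$, where $\pi$ runs over the reorderings of $N$ that are linear extensions.*

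*Proof.* We use induction on $|N|$. If $N$ has a unique maximal element $g$, then $g$ comes last in every linear extension. Multiplication by $\omega_g^{\delta_N(g)}$ appends it to each chain in $\iota\mu(N\setminus g)$.

Otherwise, split the trees of the forest $N$ into two non-empty groups $N'$ and $N''$. Codimension is additive on their joins, and $\mu(N',N'')=\mu(N')\mu(N'')$. The linear extensions of $N$ are the shuffles of those of $N'$ and $N''$, so Lemma 3.2 concludes. ∎

For $g\in\mathcal G$, let $C(g)$ be the augmented integral chain complex of the nested sets contained in $\mathcal G_{<g}$. We place its $i$-simplices in cohomological degree $2\operatorname{cd}(g)-2-i$.

**Theorem 3.4.** *The map $\iota$ is a quasi-isomorphism. For $q>0$,*
$$H^q(B(P,\mathcal G))\cong\bigoplus_{f>\hat0}H^q\Big(\bigotimes_{g\text{ factor of }f}C(g)\Big)\cong\bigoplus_{f>\hat0}\tilde H_{2\operatorname{cd}(f)-2-q}\big((\hat0,f);\mathbb Z\big).$$
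*On the last sum, the product is the one of Lemma 3.2.*

*Proof.* By (4), $\operatorname{CM}(\mathcal G)$ is the direct sum of the complexes $\operatorname{CM}_f(\mathcal G)$ spanned by the $\mu(N)$ with $\bigvee N=f$. Such an $N$ consists of the factors $g$ of $f$, together with an arbitrary nested set in each $\mathcal G_{<g}$. Hence $\operatorname{CM}_f(\mathcal G)\cong\bigotimes_gC(g)$. In particular, $\operatorname{CM}_f(\mathcal G_{\max})$ computes the reduced homology of $(\hat0,f)$.

By Proposition 3.1, it remains to show that $\iota\colon\operatorname{CM}_f(\mathcal G)\to\operatorname{CM}_f(\mathcal G_{\max})$ is a quasi-isomorphism for each $f$. Define
$$d'\mu(N)=\sum_{g_i\in\max N}(-1)^i\mu(N\setminus g_i),\qquad\partial=d+d'.$$
Then $\partial$ is the simplicial boundary of the complex of nested sets, up to a global sign.

The linear extensions of $N=(g_1,\dots,g_k)$ that end in a maximal element $g_i$ correspond to those of $N\setminus g_i$, and their signs differ by $(-1)^{k-i}$. So Lemma 3.3 shows that $\iota$ commutes with $d'$, and hence with $\partial$.

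Let $\operatorname{CM}_{\le f}$ and $\operatorname{CM}_{<f}$ be the $\partial$-subcomplexes spanned by the nested sets with join $\le f$ and $<f$. For $f>\hat0$, the nested sets in $\mathcal G_{\le f}$ form a cone, with any factor of $f$ as apex. So $\operatorname{CM}_{\le f}$ is acyclic for both building sets.

We now use induction on $f$; the case $f=\hat0$ is trivial. The complex $\operatorname{CM}_{<f}$ has a finite filtration with quotients $(\operatorname{CM}_{f'},d)$ for $f'<f$, so $\iota$ is a quasi-isomorphism on it. The five lemma gives the same conclusion for $\operatorname{CM}_{\le f}/\operatorname{CM}_{<f}=(\operatorname{CM}_f,d)$. ∎

All these complexes are bounded and free, so the theorem holds with coefficients in any commutative ring.

For a complex subspace arrangement, the integral cohomology ring of the complement is the sum of the homology groups of the intervals $(\hat0,f)$ with the shuffle product. This was conjectured in [Yu] and proved in [DGM, dLS].

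**Corollary 3.5.** *If $P$ is realized by a complex subspace arrangement, then for every building set $H(B(P,\mathcal G))$ is isomorphic to the integral cohomology ring of the complement.*

## 4. Hard Lefschetz in positive characteristic

From now on $\hat1\in\mathcal G$ and $n=\operatorname{cd}(E)-1$. The Chow ring $A=\operatorname{DP}(P,\mathcal G)$ is the subring of $B$ generated by the $\sigma_g$, which we now place in degree $1$. By Lemma 2.2 it is a free abelian group, and $A^n=\mathbb Z\sigma_{\hat1}^n$. We set $\deg(\sigma_{\hat1}^n)=(-1)^n$.

We use three results of [PP, §4].

**(a)** The groups $A^k$ and $A^{n-k}$ have the same rank.

**(b)** For $g\in\mathcal G\setminus\{\hat1\}$, let $P^g$ and $P_g$ be the restriction and the contraction, with building sets $\mathcal G^g=\mathcal G_{\le g}$ and $\mathcal G_g=\{g\vee h\mid h\in\mathcal G,\ h\not\le g\}$. The assignments $\sigma_h\otimes1\mapsto\sigma_h$ and $1\otimes\sigma_{g\vee h}\mapsto\sigma_h$ define an isomorphism
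$$\psi_g\colon\operatorname{DP}(P^g,\mathcal G^g)\otimes\operatorname{DP}(P_g,\mathcal G_g)\to A/\operatorname{Ann}(x_g),$$
and $\deg(x_g\psi_g(\alpha\otimes\beta))=\deg(\alpha)\deg(\beta)$.

**(c)** For an atom $a\ne\hat1$ of $L$, the set $\mathcal G\setminus\{a\}$ is a building set of a polymatroid $P(a)$ of the same rank. Its Chow ring is the subring of $A$ generated by the $\sigma_g$ with $g\ne a$.

These are proved in [PP] over $\mathbb Q$. They hold over $\mathbb Z$ because the rings involved are torsion-free and generated by the $\sigma$'s.

### 4.1. Large primes

We start with a known fact about monomial complete intersections; see [Co].

**Lemma 4.1.** *If $\operatorname{char}\Bbbk=0$ or $\operatorname{char}\Bbbk>a+b-2$, then $u+y$ satisfies Hard Lefschetz on $\Bbbk[u,y]/(u^a,y^b)$.*

*Proof.* Work first over $\mathbb Z$. Let $\mathsf e$ be multiplication by $u+y$, and set
$$\mathsf f(u^sy^t)=s(a-s)u^{s-1}y^t+t(b-t)u^sy^{t-1}.$$
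These operators generate an action of $\mathfrak{sl}_2$. Put $m=a+b-2-2j\ge0$. In degree $j$, the eigenvalues of $\mathsf f^m\mathsf e^m$ are among the integers $((m+i)!/i!)^2$ with $0\le i\le j$. Since $\mathsf f$ is integral, every prime dividing $\det\mathsf e^m$ is at most $m+j\le a+b-2$. ∎

**Theorem 4.2.** *Let $\Bbbk$ be an infinite field of characteristic $0$ or $p\ge n-1$. For generic $\ell\in A^1\otimes\Bbbk$ and every $k\le n/2$, the form*
$$Q^k_\ell(v,w)=\deg(vw\,\ell^{n-2k})$$
*on $A^k\otimes\Bbbk$ is non-degenerate. Hence $A\otimes\Bbbk$ satisfies Poincaré duality, and $\ell$ satisfies Hard Lefschetz.*

*Proof.* The last sentence follows from the first and from (a). We tensor everything with $\Bbbk$. Since $\det Q_\ell^k$ is a polynomial in $\ell$, it suffices to find one suitable element for each $k$.

We use induction on $|\mathcal G|$. If $\mathcal G=\{\hat1\}$, then $A=\Bbbk[\sigma]/(\sigma^{n+1})$ and the claim is clear. Otherwise choose an atom $a$ of $L$; it lies in $\mathcal G$ and differs from $\hat1$. Put
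$$c=\operatorname{cd}(a),\qquad x=x_a,\qquad C=\operatorname{DP}(P(a),\mathcal G\setminus\{a\}),\qquad D=\operatorname{DP}(P_a,\mathcal G_a).$$
The top degrees of $C$ and $D$ are $n$ and $n-c$.

We have $\sigma_a=x+\gamma$ with $\gamma\in C^1$, and $\sigma_a^c=0$. Therefore $A=\sum_{i<c}x^iC$. By (b), the action of $A$ on $xA$ factors through $\Bbbk[\sigma_a]/(\sigma_a^c)\otimes D$, and $C$ maps onto the factor $D$. Thus $x^i\beta$ is well defined for $i\ge1$ and $\beta\in D$, and
$$A^k=C^k+\sum_{i=1}^{c-1}x^iD^{k-i}.\tag{5}$$
The degree formula in (b) gives, for $\beta\in D^{n-s}$,
$$\deg(x^s\beta)=\begin{cases}0&\text{if }1\le s<c,\\(-1)^{c-1}\deg(\beta)&\text{if }s=c.\end{cases}\tag{6}$$

The inductive hypothesis applies to $C$ and $D$. Since $C^1\to D^1$ is onto, there is an $\ell\in C^1$ satisfying the conclusion for both rings.

Let $\eta$ be a variable and $m=n-2k$. Choose bases of $C^k$ and of each $D^{k-i}$. Consider the Gram matrix of $Q^k_{\ell+\eta^2x}$ on the basis vectors $v$ of $C^k$ and the vectors $\eta^{2i-c}x^i\beta$, where $\beta$ runs over the basis of $D^{k-i}$. By (6), its entries are polynomials in $\eta$, with the following constant terms.

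- For $v,w\in C^k$, the constant term is $\deg(vw\ell^m)$.
- For $v$ and $\eta^{2i-c}x^i\beta$, a non-zero term needs at least $c-i$ factors $\eta^2x$. The entry is divisible by $\eta^c$, so its constant term is zero.
- For $\eta^{2i-c}x^i\beta$ and $\eta^{2j-c}x^j\beta'$, the entry is
$$\sum_s\binom ms\eta^{2(i+j+s-c)}\deg\big(x^{i+j+s}\beta\beta'\ell^{m-s}\big).$$
Its constant term is
$$(-1)^{c-1}\binom m{c-i-j}\deg\big(\beta\beta'\ell^{\,m-c+i+j}\big),\tag{7}$$
read as zero unless $0\le c-i-j\le m$.

At $\eta=0$ the matrix is therefore block diagonal, and the first block is non-degenerate. The second block is empty if $c=1$ or $k=0$.

Otherwise, identify $x^i\beta$ with $y^{i-1}\beta$ in the algebra $D'=D\otimes\Bbbk[y]/(y^{c-1})$. This is a Poincaré duality algebra of top degree $n-2$. Up to sign, (7) is the form $Q^{k-1}_{\ell+y}$ of $D'$.

Hard Lefschetz decomposes $D$, as a graded $\Bbbk[\ell]$-module, into cyclic summands centered at degree $(n-c)/2$. So $D'$ is a direct sum of shifts of modules $\Bbbk[\ell,y]/(\ell^{t},y^{c-1})$, all centered at degree $(n-2)/2$, with $t+(c-1)-2\le n-2$. By Lemma 4.1 and the assumption on the characteristic, $\ell+y$ satisfies Hard Lefschetz on $D'$. Hence the second block is non-degenerate too.

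The Gram determinant is thus a non-zero polynomial in $\eta$, and it does not vanish at some $\eta\in\Bbbk^\times$. By (5) our vectors span $A^k$, so $Q^k_{\ell+\eta^2x}$ is non-degenerate. ∎

### 4.2. Small primes

Now let $P$ be a loopless matroid of rank $r=n+1$, with the maximal building set. Let $\Bbbk$ be any field of characteristic $p>0$.

**Lemma 4.3.** *Let $q>1$ be a power of $p$ and let $j=\lfloor n/q\rfloor$. There is a non-zero $z\in A^j\otimes\Bbbk$ such that $\ell^qz=0$ for every $\ell\in A^1\otimes\Bbbk$.*

*Proof.* Choose flats $g_1<\dots<g_j$ of ranks $q,2q,\dots,jq$, and put $z=x_{g_1}\cdots x_{g_j}$. For $h>g$, the map $\psi_g$ sends $1\otimes x_h$ to $x_h$. Iterating (b) over $\mathbb Z$ gives
$$A/\operatorname{Ann}(z)\cong A_0\otimes\dots\otimes A_j,$$
where the $A_i$ are the Chow rings of the consecutive intervals of the flag. The degree formula in (b) provides an integral class $w$ with $\deg(zw)=1$. So $z$ is non-zero over $\Bbbk$.

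Each interval has rank at most $q$, so $A_i^q=0$. The image of $\ell$ has the form $\ell_0+\dots+\ell_j$ with $\ell_i\in A_i^1\otimes\Bbbk$. Its $q$-th power is $\ell_0^q+\dots+\ell_j^q=0$. ∎

**Theorem 4.4.** *Let $P$ be a loopless matroid of rank $r\ge8$, and let $\Bbbk$ be an infinite field of characteristic $p>0$. Then $\operatorname{DP}(P,\mathcal G_{\max})\otimes\Bbbk$ has an element satisfying Hard Lefschetz if and only if $p\ge r-2$.*

*Proof.* Sufficiency is Theorem 4.2. Suppose $p\le n-2$. If $n-2j\ge q$ in Lemma 4.3, then $\ell^{n-2j}$ is not injective in degree $j$ for any $\ell$. So it suffices to choose $q$ with $n-2\lfloor n/q\rfloor\ge q$.

- If $p\ge5$, take $q=p$. For $j=1$ the inequality is $n-2\ge p$. For $j\ge2$ we have $n-2j\ge j(p-2)\ge p$.
- If $p=3$, take $q=3$. The inequality holds for $n=7,8$. For $n\ge9$ we have $n-2j\ge j\ge3$.
- If $p=2$, take $q=4$. The inequality holds for $n=7$. For $n\ge8$ we have $n-2j\ge2j\ge4$. ∎

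## 5. Examples

**Example 5.1.** Let $L_0$ be the face poset of a triangulation of $\mathbb{RP}^2$, with $\hat0$ and $\hat1$ adjoined. It is a lattice. To each $f>\hat0$ attach the subspace of $\mathbb C^{L_0}$ on which the coordinates indexed by the elements $h\not\ge f$ vanish. Intersections of these subspaces correspond to joins. They therefore realize a polymatroid $P_0$ with lattice of flats $L_0$.

Let $P=P_0\oplus P_0$, and let $\mathcal G$ be the union of the two maximal building sets. The top flat has two factors $g,g'$. Each of $C(g)$ and $C(g')$ has a single non-zero cohomology group, namely $\mathbb Z/2$. By the Künneth formula, $C(g)\otimes C(g')$ has two such groups, one of them a Tor term.

For every flat, the Künneth formula shows that the tensor product of the cohomology groups is a direct summand of the true contribution. So the torsion subgroup of $H(B(P,\mathcal G))$ is strictly larger than that of $\bigoplus_f\bigotimes_gH(C(g))$. The literal integral version of the formula in [PP] fails, even for a realizable polymatroid.

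**Example 5.2.** The Chow ring of the Boolean matroid of rank $8$ is the cohomology of the permutohedral variety of dimension $7$. In characteristic $5$, every flat $g$ of rank $5$ satisfies $x_g\ell^5=0$ for all $\ell$. By Theorem 4.4, Hard Lefschetz fails exactly in characteristics $2$, $3$ and $5$. The same is true for every loopless matroid of rank $8$, realizable or not.
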